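# Sorting the labels: a short proof of the Autord–Dehornoy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Autord and Dehornoy proved that the largest number of braid relations needed to pass between two reduced expressions of a permutation of $\{1,\dots,n\}$ is of order $n^4$. We deduce both the upper and the lower bound from one elementary lemma. Label each letter by the larger of the two entries it exchanges; then the first descent of the label sequence always exhibits a relation that helps to sort it. Two supplements determine the maximum exactly and give a short proof of the quartic lower bound for subword reversing.

## 1. Results and earlier work

Words are written in the letters $s_1,\dots,s_{n-1}$, where $s_i$ is the transposition $(i,i+1)$. Two words are *equivalent* if they represent the same permutation. A word is *reduced* if no equivalent word is shorter. A *move* applies one of the following relations to a factor of a word:

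$$s_is_j=s_js_i\quad(|i-j|\ge2)\quad\text{(commutation)},\qquad s_is_{i+1}s_i=s_{i+1}s_is_{i+1}\quad\text{(braid move)}.$$

Let $\operatorname{dist}(u,v)$ be the least number of moves that transform $u$ into $v$, and put

$$M_n=\frac{n(n-1)(n-2)(3n-5)}{24}.$$

**Theorem 1.**

1. Any two equivalent reduced words $u,v$ of length $\ell$ satisfy $\operatorname{dist}(u,v)\le \ell(\ell-1)<n^4/4$.
2. There are equivalent reduced words $A,B$ with $\operatorname{dist}(A,B)=M_n$.

For $n\ge3$ the ratio $M_n/n^4$ increases from $1/81$ towards $1/8$; for $n\le 2$ all distances are zero. So Theorem 1 contains the main theorem of Autord and Dehornoy [AD, Proposition 1]. It has the same lower bound and improves their upper constant from $1/2$ to $1/4$. It also implies their estimate $\operatorname{dist}(u,v)\le(n-1)(n-2)\ell$, because $\ell\le\binom n2$.

### Earlier proofs

- **Autord and Dehornoy [AD]** construct a normal form and prove it unique. They reach it by induction on $n$, controlling an area in the braid diagram. Their lower bound is a separate argument, with invariants that count triples of strands and pairs of pairs of strands.
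- **Reiner and Roichman [RR]** use supersolvable hyperplane arrangements. They show that the graph of reduced words of the longest permutation has diameter exactly $M_n$. For a general permutation $\pi$ they bound the diameter by $2|L_2(\pi)|\le 2M_n$. Here $L_2(\pi)$ is the set of rank-two root subsystems whose positive roots are all inversions of $\pi$. They conjecture that the factor $2$ can be dropped. Gaetz and Gao [GG] prove the lower bound $|L_2(\pi)|/2$.
- **Assaf [As]** expresses the distance to a canonical word as an inversion number corrected by the sum of the letters, and recovers the diameter $M_n$. One algorithm constructs the canonical word, which is then proved unique. A second algorithm pairs its letters with those of the given word. The argument also invokes the Matsumoto–Tits theorem that equivalent reduced words are connected by moves.

### What is new

The contribution is the proof in Section 2. One lemma, about at most three consecutive letters, gives both bounds. There is no induction on $n$, no geometry, no pairing algorithm, and no normal form to construct in advance. The Matsumoto–Tits theorem for permutations is a consequence of the proof and is not assumed.

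Some ingredients are borrowed. Our label is half of the "name" that [AD] give to a crossing, and our sorted word turns out to be their normal form. The correction by the sum of the letters is Assaf's idea. Formula (1) below is a version of her rank formula and of the accessibility property in [RR]. The simplification comes from keeping only the larger entry and looking at the first descent.

Sections 3 and 4 are not needed for Theorem 1. Section 3 proves the sharp form of it.

**Theorem 2.** The maximum of $\operatorname{dist}(u,v)$ over all pairs of equivalent reduced words, for all permutations of $\{1,\dots,n\}$, is exactly $M_n$.

For the longest permutation this is the theorem of [RR]. For arbitrary permutations it would follow from their conjecture, but I have not seen it proved. It shows that both optimal constants in [AD, Proposition 1] are asymptotically $1/8$. Since $M_n<n^4/8$, the lower constant $1/8$ quoted there must be read asymptotically, as it is in their proof.

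Section 4 reproves the other result announced in [AD], their Proposition 2.

## 2. Proof of Theorem 1

Read a word from left to right, starting from the row $1\,2\cdots n$. The letter $s_i$ exchanges the entries in places $i$ and $i+1$. Two words are equivalent when they produce the same final row.

Each letter changes the number of inversions of the row by one, and a row with $\ell$ inversions can be sorted by $\ell$ adjacent exchanges. So a word is reduced exactly when every letter moves the larger of its two entries to the left. Such a word exchanges each inverted pair of the final row once, and no other pair. In particular, its length is at most $\binom n2$.

**Labels.** In a reduced word, *label* each letter by the larger entry it exchanges. Call the word *sorted* if its labels are weakly increasing.

The label sequence determines the word, since it says which entry steps left at each moment. The label $c$ occurs once for each smaller entry to the right of $c$ in the final row. Hence *each permutation has at most one sorted reduced word*.

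For a reduced word $u=s_{i_1}\cdots s_{i_\ell}$ with labels $c_1,\dots,c_\ell$, put

$$I(u)=\#\{(p,q):p<q,\ c_p>c_q\},\qquad h(u)=I(u)-(i_1+\dots+i_\ell).$$

**Lemma.** *Every move on a reduced word changes $h$ by exactly $1$, and changes $I$ in the same direction. If the word is not sorted, some move lowers $h$.*

*Proof.* A move does not affect the labels outside its factor. A commutation exchanges two adjacent, distinct labels and preserves the sum of the indices. So it changes $I$ and $h$ by the same amount $\pm1$.

The two sides of a braid move reverse three consecutive entries $a<b<c$, and

$$s_{i+1}s_is_{i+1}\ \text{ has labels }c,c,b,\qquad\qquad s_is_{i+1}s_i\ \text{ has labels }b,c,c.$$

Replacing the first by the second lowers $I$ by $2$ and the sum of the indices by $1$. So it lowers $h$ by $1$.

Now suppose that the word is not sorted. Let $s_is_j$ be the **first** two consecutive letters whose labels $c,b$ satisfy $c>b$. After $s_i$, the entry $c$ is in place $i$. The letter $s_j$ involves only entries smaller than $c$, so $j\ne i-1,i$. If $|i-j|\ge2$, commuting the two letters lowers $h$.

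Otherwise $j=i+1$, so just before $s_i$ the entries $c,b$ are in places $i+1,i+2$. Thus $c$ has already passed $b$, and the label $c$ has occurred earlier. The labels increase weakly up to our letter $s_i$, so the letter immediately before it also has label $c$. That letter brought $c$ to place $i+1$, so it is $s_{i+1}$. We have found a factor $s_{i+1}s_is_{i+1}$, and the braid move on it lowers $h$. ∎

**Upper bound.** Starting from $u$, lower $h$ as long as possible. Each step lowers $I$, so the process stops after at most $I(u)\le\binom\ell2$ steps. By the Lemma it stops at the unique sorted word $u_0$ equivalent to $u$. No move changes $h$ by more than $1$, so this path is a shortest one:

$$\operatorname{dist}(u,u_0)=h(u)-h(u_0)\le\binom\ell2. \tag{1}$$

Equivalent reduced words $u,v$ lead to the same sorted word. Hence $\operatorname{dist}(u,v)\le\ell(\ell-1)<n^4/4$.

**Lower bound.** Reverse the row by letting each entry in turn move left past all the smaller entries. Taking the entries in the order $2,3,\dots,n$ gives a sorted word $A$. Taking them in the order $n,n-1,\dots,2$ gives an equivalent reduced word $B$, whose labels are weakly decreasing.

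The entry $c$ uses the $c-1$ letters $s_{c-1}\cdots s_1$ in $A$. In $B$ it uses the same letters with their indices raised by $n-c$. By (1),

$$
\begin{aligned}
\operatorname{dist}(A,B)=h(B)-h(A)
&=\sum_{1\le b<c\le n}(b-1)(c-1)-\sum_{c=1}^n(c-1)(n-c)\\
&=\frac{n(n-1)(n-2)(3n-1)}{24}-\binom n3=M_n .
\end{aligned}
$$

This proves Theorem 1. ∎

**Example.** For $n=4$, the first-descent rule leads from $B$ to $A$ in $M_4=7$ moves.

| step | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| indices | 321323 | 323123 | 232123 | 231213 | 213213 | 213231 | 212321 | 121321 |
| labels | 444332 | 443432 | 344432 | 343442 | 334442 | 334424 | 332444 | 233444 |

## 3. The exact maximum: proof of Theorem 2

By Theorem 1, it remains to show that $\operatorname{dist}(u,v)\le M_n$ for all equivalent reduced words $u,v$.

**Step 1: the final row is $n\cdots2\,1$.** We use the antipodal argument of [RR, Proposition 3.12].

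Let $u^*$ be $u$ read backwards, with each $s_i$ replaced by $s_{n-i}$. This involution preserves moves. The successive rows of $u^*$ are the mirror images of those of $u$, in reverse order. So $u^*$ is a reduced word equivalent to $u$, and its label sequence is that of $u$ reversed. In particular, $B^*=A$.

The number $I(u)+I(u^*)$ counts the pairs of letters of $u$ with different labels, and the indices of $u$ and $u^*$ together sum to $n\binom n2$. Hence $h(u)+h(u^*)$ does not depend on $u$, and equals $h(A)+h(B)$. By (1),

$$\operatorname{dist}(u,A)+\operatorname{dist}(u,B)=\operatorname{dist}(u,A)+\operatorname{dist}(u^*,A)=h(u)+h(u^*)-2h(A)=M_n.$$

The same holds for $v$. The route from $u$ to $v$ through $A$ and the route through $B$ therefore have total length $2M_n$. One of them has length at most $M_n$.

**Step 2: the final row $\pi$ is arbitrary.** Starting from $\pi$, keep exchanging increasing adjacent pairs until the row is $n\cdots2\,1$. This gives a word $x$ such that Step 1 applies to $ux$ and $vx$. It suffices to prove

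$$\operatorname{dist}(u,v)\le\operatorname{dist}(ux,vx). \tag{2}$$

Given any word $w$, run it from the row $1\,2\cdots n$ as a network of comparators with target $\pi$. That is, execute a letter if its two entries currently stand in the order opposite to their order in $\pi$, and skip it otherwise. Let $F(w)$ be the subword of executed letters. (This greedy subword is a standard object; see [Ar].)

All letters of $u$ are executed, and nothing is executed once the row is $\pi$. So $F(ux)=u$, and likewise $F(vx)=v$. Thus (2) follows from this claim: *if $w,w'$ differ by one move, then $F(w),F(w')$ are equal or differ by one move.*

For a commutation, the two letters act on disjoint places. The same letters are executed in either order, and the resulting row is the same.

For a braid move, both sides put the three entries involved into their order in $\pi$, so the resulting row is again the same. If those entries start in the fully opposite order, all three letters are executed on both sides, and the outputs differ by a braid move. Otherwise the executed letters on the two sides form reduced words of length at most $2$ for the same permutation of three places. Such a permutation has only one reduced word, so the outputs are equal.

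This proves the claim and Theorem 2. ∎

## 4. The quartic bound for subword reversing

We recall the definition from [AD]. Introduce barred letters $\bar s_i$, and let $\bar u$ be $u$ read backwards with every letter barred. *Reversing* applies the rules

$$\bar s_is_j\to s_js_i\bar s_j\bar s_i\quad(|i-j|=1),\qquad \bar s_is_j\to s_j\bar s_i\quad(|i-j|\ge2),\qquad \bar s_is_i\to\text{empty word}$$

until none applies. The complexity $\operatorname{compl}(u,v)$ counts the steps of the first two kinds, starting from $\bar uv$. Two distinct factors of the form $\bar s_is_j$ never overlap, so the count does not depend on the order of the steps.

Proposition 2 of [AD] says that this complexity can be of order $\ell^4$ for words of length $\ell$, and their proof gives the leading term $\frac43\ell^4$. We use their words, but replace their two recursive computations by one product rule.

**Theorem 3.** For $u=s_{2\ell}\cdots s_4s_2$ and $v=s_1s_3\cdots s_{2\ell-1}$,

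$$\operatorname{compl}(u,v)=\tfrac43\,\ell(\ell-1)^2(\ell+1)+\ell^2\sim\tfrac43\ell^4 .$$

(The lower-order terms differ from those printed in the arXiv version of [AD].)

*Proof.* Define *runs* $[c,d]=s_cs_{c-1}\cdots s_d$ and $\langle a,b\rangle=\bar s_a\bar s_{a-1}\cdots\bar s_b$. We claim that if $b<d\le a+1\le c$, then

$$\langle a,b\rangle\,[c,d]\quad\text{reverses to}\quad[c,d-1]\,\langle a+1,b\rangle, \tag{3}$$

and the cost is the product of the lengths of the two original runs.

Let $q=c-d+1$. Push the barred letters $\bar s_i$ through the unbarred run in the order $i=b,\dots,a$.

- If $i<d-1$, the letter passes by $q$ commutations.
- If $i=d-1$, there are $q-1$ commutations, followed by $\bar s_{d-1}s_d\to s_ds_{d-1}\bar s_d\bar s_{d-1}$. The unbarred run becomes $[c,d-1]$.
- If $d\le i\le a$, the letter passes $[c,d-1]$ by $q-1$ commutations and the replacement of $\bar s_is_{i+1}s_i$ by $s_{i+1}s_i\bar s_{i+1}$. This replacement is one counted step and one cancellation.

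Each letter costs $q$, which proves the claim.

After $\binom\ell2$ commutations and $\ell$ further steps, $\bar uv$ becomes the product, for $j=1,\dots,\ell$, of the blocks $s_{2j-1}s_{2j}\bar s_{2j-1}\bar s_{2j}$. Regard each letter as a run of length one, and apply (3) repeatedly.

Let $x\in\{2i-1,2i\}$ and $y\in\{2j-1,2j\}$. The run growing from $\bar s_x$ must pass the run growing from $s_y$ exactly when $i<j$. When they meet, the first has passed the runs from $s_{2i+1},\dots,s_{y-1}$, and the second has passed those from $\bar s_{x+1},\dots,\bar s_{2j-2}$. By induction on the number of meetings, they are therefore

$$\langle x+y-2i-1,\ x\rangle\qquad\text{and}\qquad[y,\ x+y-2j+2].$$

The hypotheses of (3) read $y>2j-2$, $i<j$ and $x\le2i$, and all three hold. This meeting costs $(y-2i)(2j-1-x)$. The four choices of $(x,y)$ together cost $(4(j-i)-1)^2$. Hence

$$\operatorname{compl}(u,v)=\binom{\ell+1}2+\sum_{t=1}^{\ell-1}(\ell-t)(4t-1)^2=\tfrac43\,\ell(\ell-1)^2(\ell+1)+\ell^2 .$$

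This proves Theorem 3. ∎
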